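\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\pd}{\operatorname{pd}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\ucd}{\underline{\operatorname{cd}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\UF}{\underline{\operatorname{F}}}
\newcommand{\egamma}{\underline{\operatorname{E}}\Gamma}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{Subgroup lattices and the optimal bound for the Bredon cohomological dimension}
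\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf keywords: }Bredon cohomology, classifying space for proper actions, virtual cohomological dimension, subgroup lattice.

\begin{abstract}
For every finite group $K$ and every coefficient ring we determine by how much an extension by $K$ can raise the Bredon cohomological dimension of a torsion free group. The answer is read off from the cohomology of the intervals in the subgroup lattice of $K$. For $K$ solvable it is the largest size of an independent subset of $K$. The upper bound refines a theorem of Mart\'{\i}nez-P\'erez and removes its nilpotency hypothesis. The groups attaining it have cocompact classifying spaces for proper actions.
\end{abstract}

\section{Introduction}

\noindent The Bredon cohomological dimension $\ucd\,\Gamma$ of a group $\Gamma$ is the algebraic counterpart of the least dimension of a classifying space for proper actions $\egamma$. If $\Gamma$ is virtually torsion free then $\vcd\Gamma\leq\ucd\,\Gamma$, and Leary and Nucinkis \cite{LN} found that the inequality can be strict. The difference is controlled by the family $\FF$ of finite subgroups. L\"uck \cite{lueck} bounded it by the largest length $l(F)$ of a chain of subgroups in a member $F$ of $\FF$. Versions of this bound which involve the Weyl groups $WF=N_\Gamma(F)/F$ were given in \cite{AM} and \cite{degrijse}; for virtually torsion free groups the latter reads $\ucd\,\Gamma\leq\max_F[\vcd WF+l(F)]$.

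When the finite subgroups are nilpotent of bounded order, Mart\'{\i}nez-P\'erez (\cite{MP} Theorem A) replaced lengths by ranks:
\begin{equation}\label{old}
\ucd_R\Gamma\leq\max_{H\in\FF}\big[\pd_{RWH}B(RWH)+r(WH)\big].
\end{equation}
Here $B(RS)$ is the module of functions $S\to R$ with finite image, and $r(S)$ is the largest rank of an elementary abelian subgroup of $S$. (An elementary abelian group is a finite product of groups of prime order, and its rank is the number of factors. The primes may differ.) She also showed that (\ref{old}) is attained by an extension of a torsion free group by $C_p$. Degrijse and Petrosyan \cite{DP} and Leary and Petrosyan \cite{LP} obtained such examples of every rank, the latter with cocompact $\egamma$. As far as we know, no example was known for which the gap exceeds the ranks of the elementary abelian sections.

Our purpose is to find the best possible bound for arbitrary finite subgroups. For finite groups $H\leq F$ let $C(H,F)_\bullet$ be the complex of free $R$-modules whose basis in degree $i$ consists of the chains $H=L_0<\dots<L_i=F$, the differential being the alternating sum of the omissions of $L_1,\dots,L_{i-1}$. If $H<F$, its cohomology in degree $i$ is the reduced cohomology $\widetilde\Ho{}^{i-2}((H,F),R)$ of the open interval $(H,F)$ in the subgroup lattice. Put
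$$d_R(F):=\max\{i\mid \Ho^i(C(H,F)_\bullet,R)\neq0\text{ for some }H\leq F\},$$
$$\delta_R(K):=\max_{F\leq K}d_R(F).$$
Clearly $d_R(F)\leq l(F)$. Over a field, $\delta_R(K)$ is the global dimension of the incidence algebra of the subgroup lattice of $K$ (\cite{cibils}, \cite{IZ}). In Section \ref{upper} we prove

\bigskip

\noindent{\bf Theorem A:} {\sl Let $\Gamma$ be a group with $\ucd_R\Gamma<\infty$ whose finite subgroups have bounded length. Then
$$\ucd_R\Gamma\leq\sup_{F\in\FF}\big[\pd_{RWF}B(RWF)+d_R(F)\big].$$
If $G\trianglelefteq\Gamma$, $\cd G<\infty$ and $\Gamma/G=K$ is finite, then $\ucd_R\Gamma\leq\cd_RG+\delta_R(K)$.}

\bigskip

The finiteness of $\ucd_R\Gamma$ follows from the bound on the lengths as soon as $\Gamma$ acts properly on a finite dimensional contractible complex (\cite{lueck} Theorem 1.10). It is also implicit in the proof of (\ref{old}), through Lemma 2.4 of \cite{MP}. For nilpotent finite subgroups Theorem A implies (\ref{old}), see Corollary \ref{nilpotent}.

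Theorem A comes from a short filtration argument. The main result of the paper is that it cannot be improved for any finite group or any ring. As usual, a group is of type $\UF$ if it has a cocompact classifying space for proper actions.

\bigskip

\noindent{\bf Theorem B:} {\sl For every finite group $K$ there is an integer $n_0(K)$ with the following property. For each $n\geq n_0(K)$ there is a group $\Gamma=K\ltimes G$ of type $\UF$, with $G$ torsion free, such that for every ring $R$
$$\cd_RG=n\qquad\text{and}\qquad\ucd_R\Gamma=n+\delta_R(K).$$}

All the smaller gaps occur too (Corollary \ref{allvalues}). For solvable groups the constant has an elementary description. Call a subset of a group independent if none of its elements lies in the subgroup generated by the others, and let $\mu(K)$ be the largest size of an independent subset of $K$.

\bigskip

\noindent{\bf Theorem C:} {\sl For every finite group $K$ we have $\mu(K)\leq\delta_R(K)$, with equality if $K$ is solvable. Thus for $K$ solvable the largest value of $\ucd_R\Gamma-\cd_RG$, over all extensions $\Gamma$ by $K$ of groups $G$ with $\cd G<\infty$, is $\mu(K)$.}

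\bigskip

For instance the symmetric group $S_3$ produces a gap of two, so (\ref{old}) is false without nilpotency. Theorem B also gives information on $p$-groups: they produce gaps over fields of characteristic $p$, which by \cite{MP} Theorem C cannot happen when $G$ is a Poincar\'e duality group.

The groups of Theorem B are assembled from direct products, a device that goes back to \cite{LN}. We need one factor for each maximal subgroup $M$ of each subgroup $F$ of $K$. That factor must carry a homology class of top degree on the $F$-fixed set which dies on the $M$-fixed set. For $F=C_p$ this is the homological form of the criterion in \cite{MP} Theorem 3.3. The difficulty is that $M$ need not be normal. Null-homologies coming from different conjugates of $M$ tend to combine into cycles of degree $n+1$, and these have to be destroyed without changing the fixed sets too much. This is done in Section \ref{construction} by an explicit amalgam.

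Some restriction on $n$ is needed in Theorem B, since virtually free groups act on trees with finite stabilizers. Our value of $n_0(K)$ is explicit but we do not claim that it is the least one, and we leave open the following

\bigskip

\noindent{\bf Question D:} What is the smallest possible $n_0(K)$? Can it be taken independent of $K$?

\bigskip

Rings are commutative and non-zero, $k$ is always a field, and omitted coefficients are $\Z$.

\section{Intervals of finite subgroups and the upper bound}\label{upper}

\noindent We follow the terminology of \cite{MP}. A contramodule is a contravariant functor from the category of $\Gamma$-sets $\Gamma/H$, $H\in\FF$, to $R$-modules, and $\ucd_R\Gamma$ is the projective dimension of the constant contramodule $R$. If $X$ is a model for $\egamma$, then $\Gamma/H\mapsto C_\bullet(X^H,R)$ is a projective resolution of it. The dimension $\ucd_R$ does not increase on passing to a subgroup of $\Gamma$ or to a quotient ring of $R$. For a $\Gamma$-$CW$-complex $Y$ with finite stabilizers we write $Y^{>H}$ for the union of the $Y^L$ with $H<L\in\FF$.

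Let $\Phi$ be a contravariant functor from the poset $\FF$ to $R$-modules. For $H\in\FF$ define a chain complex by
$$T_H(\Phi)_i:=\bigoplus_{H=L_0<\dots<L_i}\Phi(L_i).$$
Its differential is the alternating sum of the omissions of $L_1,\dots,L_i$, where the last one uses the map $\Phi(L_i)\to\Phi(L_{i-1})$. The functor $T_H$ is exact. The $WH$-complex $T_H(R)$ is the one denoted $\Sigma\widetilde\FF_{H\bullet}$ in \cite{MP} and \cite{MP2}. Let $P_L$ be the functor that is constant with value $R$ on the subgroups of $L$ and is zero elsewhere. Part iii) of the next lemma is a form of an observation of Connolly and Ko\'zniewski \cite{CK}, see also \cite{MP2}.

\begin{lemma}\label{bar} Let $H\in\FF$.
\begin{itemize}
\item[i)] $T_H(\Phi)$ has an increasing filtration whose $j$-th quotient is the direct sum of the complexes $C(H,F)_\bullet\otimes_R\Phi(F)$ with $H\leq F\in\FF$ and $l(F)=j$.
\item[ii)] $T_H(P_H)$ is $R$ in degree $0$, and $T_H(P_L)$ is contractible for $L\neq H$.
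\item[iii)] Let $Y$ be a $\Gamma$-$CW$-complex with finite stabilizers and $V$ a local system of $R$-modules on $Y$, not necessarily equivariant. Then the projection from the total complex of $T_H\big(L\mapsto C_\bullet(Y^L,V)\big)$ onto $C_\bullet(Y^H,Y^{>H},V)$ is a quasi-isomorphism.
\end{itemize}
\end{lemma}
\begin{proof} For i), filter by the length of the top member of a chain. In ii), the complex is zero unless $H\leq L$. For $H<L$ it is the shifted augmented chain complex of the poset $(H,L]$, which has a maximum. For iii), the functor $L\mapsto C_j(Y^L,V)$ is the sum of the functors $P_{\Gamma_\sigma}\otimes_RV_\sigma$ over the $j$-cells $\sigma$. By ii), only the cells with stabilizer $H$ contribute.
\end{proof}

\begin{lemma}\label{fields} For $H\leq F$, the complex $C(H,F)_\bullet$ is homotopy equivalent to a complex of finitely generated projective $R$-modules that vanishes above degree $d_R(F)$. For every finite group $K$ there is a quotient field $k=R/\mathfrak m$ with $\delta_k(K)=\delta_R(K)$.
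\end{lemma}
\begin{proof} The dual of $C(H,F)_\bullet$ is a bounded complex of finitely generated free modules. If $d$ is the top degree of its cohomology, its part above degree $d$ splits off as a contractible summand. This gives the first assertion. It also shows that the cohomology with coefficients in any $k=R/\mathfrak m$ vanishes above degree $d$, and in degree $d$ equals $\Ho^d(C(H,F)_\bullet,R)\otimes_Rk$. The module $\Ho^d(C(H,F)_\bullet,R)$ is non-zero and finitely generated, so this is non-zero for some maximal ideal $\mathfrak m$.
\end{proof}

It is convenient to work with an invariant which is no larger than $\pd_{RS}B(RS)$. For a group $S$ let
$$c_R(S):=\sup\{j\mid\Ho^j(S,P)\neq0\text{ for some free $RS$-module }P\}.$$

\begin{lemma}\label{c} The number $c_R(S)$ does not change on passing to a subgroup of finite index or to a quotient by a finite normal subgroup. If $S\leq S'$, then $c_R(S)\leq\pd_{RS'}B(RS')$.
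\end{lemma}
\begin{proof} If $|S:S_0|<\infty$, the free $RS$-modules are the modules coinduced from free $RS_0$-modules, and Shapiro's Lemma applies. If $N\trianglelefteq S$ is finite and $P$ is $RS$-free, then $\Ho^j(N,P)=0$ for $j>0$ and $P^N$ is $R[S/N]$-free of the same rank. Thus $\Ho^*(S,P)=\Ho^*(S/N,P^N)$.

Now put $B=B(RS')$. The $S$-map $B\otimes_RRS\to RS$ given by $f\otimes s\mapsto f(s)s$ shows that for $P$ free the map $P\to B\otimes_RP$, $x\mapsto1\otimes x$, has an $S$-retraction. Let $Q_\bullet\to R$ be a projective resolution over $RS$. Any cocycle $Q_j\to P$ then extends to a cocycle $B\otimes_RQ_j\to B\otimes_RP\to P$. As $B\otimes_RQ_\bullet\to B$ is a quasi-isomorphism, $\Ext^j_{RS}(B,P)\to\Ho^j(S,P)$ is onto. The last assertion follows.
\end{proof}

\begin{theorem}\label{bound} Assume that $m=\ucd_R\Gamma$ is finite and that the finite subgroups of $\Gamma$ have bounded length. Then $m\leq c_R(WF)+d_R(F)$ for some $F\in\FF$.
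\end{theorem}
\begin{proof} Let $X$ be a model for $\egamma$ and $\NN$ a contramodule for which the $m$-th Bredon cohomology group of $\Gamma$ is non-zero. Replacing by zero the values of $\NN$ on subgroups of length greater than $j$ gives a subfunctor. These subfunctors form a finite filtration, and each quotient is a product of contramodules supported on a single conjugacy class. So we may assume that $\NN$ is supported on the class of some $H\in\FF$.

Such contramodules correspond to $RWH$-modules $U$, and their cohomology is that of $\Hom_{RWH}(C_\bullet(X^H,X^{>H},R),U)$. The complex $C_\bullet(X^H,X^{>H},R)$ is $RWH$-free. Since each $X^L$ is contractible, Lemma \ref{bar} iii) shows that it is $WH$-quasi-isomorphic to $T_H(R)$. Hence $\Ext^{m}_{RWH}(T_H(R),-)$ is non-zero, whereas $\Ext^{m+1}_{RWH}(T_H(R),-)=0$. The former functor is therefore right exact, and
$$\Ext^m_{RWH}(T_H(R),P)\neq0$$
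for some free module $P$.

The filtration of Lemma \ref{bar} i) is finite and $WH$-invariant. Its quotients are sums of complexes induced from the complexes $C(H,F)_\bullet$. So for some finite $F\geq H$,
$$\Ext^m_{RS}(C(H,F)_\bullet,P)\neq0,\qquad\text{where }S=(N_\Gamma(H)\cap N_\Gamma(F))/H.$$
The subgroup $S_0=HC_\Gamma(F)/H$ has finite index in $S$ and acts trivially on $C(H,F)_\bullet$. As an $S$-module, $P$ is coinduced from a free $RS_0$-module $P_0$, so $\Ext^m_{RS_0}(C(H,F)_\bullet,P_0)\neq0$. By Lemma \ref{fields}, $\Ho^{m-i}(S_0,P_0)\neq0$ for some $i\leq d_R(F)$. Finally, $c_R(S_0)=c_R(C_\Gamma(F))=c_R(WF)$ by Lemma \ref{c}.
\end{proof}

\begin{proof}[Proof of Theorem A] The first assertion follows from Theorem \ref{bound} and Lemma \ref{c}. In the second one, the finite subgroups embed in $K$, and $\Gamma$ has a finite dimensional model for $\egamma$ by Serre's construction (\cite{brown} VIII.11). It remains to note that $c_R(WF)=c_R(C_G(F))\leq\cd_RG$.
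\end{proof}

\section{The case of solvable or nilpotent finite subgroups}\label{solvable}

\noindent The two propositions below give the first sentence of Theorem C. The second one then follows from Theorems A and B. The resolution in the next proof is of the kind attached to an antichain in \cite{IM}.

\begin{proposition} For every finite group $K$, $\mu(K)\leq\delta_R(K)$.
\end{proposition}
\begin{proof} By Lemma \ref{fields} we may assume that $R$ is a field. Let $x_1,\dots,x_r$ be independent and let $F$ be the group they generate. Put $M_j=\langle x_i\mid i\neq j\rangle$, and for $J\subseteq\{1,\dots,r\}$ put $M_J=F\cap\bigcap_{j\in J}M_j$. As $x_j\in M_J$ if and only if $j\notin J$, the groups $M_J$ are distinct.

Consider the complex of functors on the subgroups of $F$ which has $\bigoplus_{|J|=i}P_{M_J}$ in degree $i$, with the simplicial differential. Its value at $L$ is the shifted augmented chain complex of the simplex on $\{j\mid L\leq M_j\}$. It is therefore a resolution of some functor $\Phi$. For $H=M_{\{1,\dots,r\}}$, Lemma \ref{bar} ii) gives $\Ho_r(T_H(\Phi))=R$. By Lemma \ref{bar} i), some $C(H,L)_\bullet$ has homology in degree $r$.
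\end{proof}

For the converse we use the method by which Kratzer and Th\'evenaz \cite{KT} determined the homotopy type of these intervals. It rests on the formula of Bj\"orner and Walker \cite{BW}: if the complements of an element of the proper part of a finite lattice form an antichain, then the proper part is homotopy equivalent to the wedge, over these complements $y$, of the suspensions of $(\hat0,y)*(y,\hat1)$.

\begin{proposition} If $F$ is solvable, then $d_R(F)\leq\mu(F)$.
\end{proposition}
\begin{proof} Assume $\Ho^i(C(H,F)_\bullet,R)\neq0$. We show $i\leq\mu(F)$ by induction on $|F|$, and may suppose $H<F$. Let $N$ be a minimal normal subgroup of $F$. It is abelian, so any proper subgroup $L$ with $LN=F$ meets $N$ trivially and is maximal.

If $N\leq H$ we apply induction to $F/N$, as independent sets lift. If $HN=F$, then $H$ is maximal and $i=1$. Otherwise $HN\in(H,F)$, and its complements in the lattice $[H,F]$ are maximal subgroups $L$ with $F=L\ltimes N$. By the formula above, $\Ho^{i-1}(C(H,L)_\bullet,R)\neq0$ for one of them. So $L$ has an independent subset of size $i-1$. Adding a non-trivial element of $N$ gives an independent subset of $F$.
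\end{proof}

\begin{corollary}\label{nilpotent} If $K$ is nilpotent, then $\delta_R(K)$ is the largest rank of an elementary abelian section of $K$. If all finite subgroups of $\Gamma$ are nilpotent, then Theorem \ref{bound} implies (\ref{old}).
\end{corollary}
\begin{proof} Let $H<F$ with $F$ nilpotent, and let $H'$ be the intersection of the maximal subgroups of $F$ that contain $H$. If $H'\neq H$, then $L\leq\langle L,H'\rangle\geq H'$ contracts $(H,F)$. So if $C(H,F)_\bullet$ has cohomology in degree $i$, then $H$ contains the Frattini subgroup of $F$, and $F/H$ is elementary abelian of rank at least $i$. Conversely, a section of rank $r$ yields an independent set of size $r$. For the second assertion take $i=d_R(F)$. Then $d_R(F)\leq r(WH)$, and Lemma \ref{c} gives $c_R(WF)=c_R(HC_\Gamma(F)/H)\leq\pd_{RWH}B(RWH)$.
\end{proof}

\section{Top dimensional classes that die on a prescribed fixed set}\label{construction}

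\noindent Let $\Gamma$ be an extension of a torsion free group $G$ by a finite group $F$, and $X$ a model for $\egamma$. Then $Y=X/G$ is a $K(G,1)$ on which $F$ acts. We regard $kG$-modules as local systems on $Y$ and on its subcomplexes. This Section is devoted to the following result.

\begin{theorem}\label{block} Let $M$ be a proper subgroup of a finite group $F$ and let $n\geq|F:M|$. There is a group $\Gamma=F\ltimes G$ with a cocompact model $X$ for $\egamma$ of dimension $n+1$ such that
\begin{itemize}
\item[i)] $\cd G=n$ and $G$ contains $\Z^n$;
\item[ii)] for every field $k$ there is a $kG$-module $V$ for which $\Ho_n(Y^F,V)\to\Ho_n(Y^M,V)$ is not injective, where $Y=X/G$.
\end{itemize}
\end{theorem}

We use two standard facts on amalgams. First, subgroups of the factors which meet the amalgamated subgroup in one and the same subgroup generate their own amalgam (\cite{serre} I.1.3 Proposition 3). Second, take models for the classifying spaces for proper actions of the factors and of the amalgamated subgroup, together with equivariant cellular maps from the last one to the others. Then the mapping cylinder construction on the induced spaces is a model for the amalgam (\cite{survey} Section 4).

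\begin{lemma}\label{manifold} For any $n\geq2$ and $c\geq2$ there is a compact connected oriented aspherical smooth $(n+1)$-manifold $N$ whose boundary consists of at least $c$ components, all of them $\pi_1$-injective $n$-tori. For suitable paths to the base point, the fundamental groups of the boundary components generate their free product in $\pi_1(N)$.
\end{lemma}
\begin{proof} Let $\pi$ be a neat subgroup of finite index in the group of integer points of $\mathrm{SO}_0(n+1,1)$ (\cite{borel} \S17). It is a torsion free non-uniform lattice. Its cusp groups are virtually unipotent, hence unipotent by neatness, so they are lattices of translations of $\R^n$.

The intersection of all the subgroups of index less than $c$ in $\pi$ has finite index, so it contains two elements that do not commute. By residual finiteness their commutator survives in a finite quotient of $\pi$. In that quotient all abelian subgroups have index at least $c$, so the corresponding cover has at least $c$ cusps. Replace $\pi$ by the group of this cover, and obtain $N$ by truncating the cusps.

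Choose disjoint non-empty open subsets $U$ of the sphere at infinity $S^n$, one for each cusp. Given a cusp group $P$, there is a non-empty open set $O\subseteq S^n$ with $gO\cap O=\varnothing$ for all $1\neq g\in P$. The pairs of fixed points of loxodromic elements of $\pi$ are dense in $S^n\times S^n$, so some $\gamma\in\pi$ maps $S^n\setminus O$ into $U$. Then every non-trivial element of $\gamma P\gamma^{-1}$ maps $S^n\setminus U$ into $U$, and the ping-pong lemma applies.
\end{proof}

\noindent{\bf The group.} Put $\Omega=F/M$ and $q=|\Omega|$, so that $2\leq q\leq n$, and let $o\in\Omega$ be the coset $M$. Take $N$ as in Lemma \ref{manifold}, with boundary tori $D_1,\dots,D_q$ and $T_1,\dots,T_e$, where $e\geq q$. The same letters will denote the corresponding subgroups of $\pi=\pi_1(N)$.

Choose distinct primes $p_1,\dots,p_e$. Let $T_s'\cong\Z^n$ be obtained from $T_s$ by adjoining a $p_s$-th root $a_s$ of a basis element. Let $A$ be the result of amalgamating $\pi$ with each $T_s'$ along $T_s$. Thus $A$ is the fundamental group of the aspherical complex $Z$ obtained from $N$ by identifying points of each boundary torus $T_s$ under the $p_s$-fold covering onto a torus with group $T'_s$. We triangulate these quotient tori, lift the triangulations and extend them over $N$. (This wrapping plays the role that Moore spaces have in \cite{MP} and \cite{LP}.) By the first fact above, the groups $D_s$ and $T'_s$ generate their free product in $A$. In particular $A$ contains
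$$C:=D_1*\dots*D_q*\langle a_1\rangle*\dots*\langle a_q\rangle.$$

For $s=1,\dots,q$ let $F_s$ be a copy of $F$ and put
$$\Delta_s:=F_s\ltimes(D_s*\Z^\Omega).$$
Here $F_s$ acts trivially on $D_s$, and it permutes the basis $x_{s,\omega}$, $\omega\in\Omega$, of the free abelian group $\Z^\Omega$. Let $\Delta$ be the amalgam of $\Delta_1,\dots,\Delta_q$ along their subgroups $M\ltimes\Z^{\Omega\setminus\{o\}}$. So for $\omega\neq o$ the element $x_\omega:=x_{s,\omega}$ of $\Delta$ does not depend on $s$, and these $q-1$ elements commute.

In $\Delta_s$, the subgroup $M\times(D_s*\langle x_{s,o}\rangle)$ meets the amalgamated subgroup in $M$. Hence these $q$ subgroups generate a copy of $M\times C$ in $\Delta$, with $x_{s,o}$ corresponding to $a_s$. We define
$$\Gamma:=(M\times A)*_{M\times C}\Delta.$$
There is a homomorphism $\Gamma\to F$ which kills $A$ and all the $x_{s,\omega}$ and is the identity on each $F_s$. Let $G$ be its kernel. Finite subgroups of an amalgam are conjugate into the factors, so $G$ is torsion free. Moreover $\Gamma=F_1\ltimes G$ and $\Z^n\cong D_1\leq A\leq G$.

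\medskip

\noindent{\bf The model.} Tildes denote universal covers. The group $\Delta$ is built by amalgamation from the groups $F_s\times D_s$ and $F_s\ltimes\Z^\Omega$. For these we use the models $\widetilde D_s$, on which $F_s$ acts trivially, and $\R^q$. The amalgamated subgroups have models of dimension at most $q-1$. So $\Delta$ has a cocompact model $X_\Delta$ of dimension $n$, which contains the disjoint union of the spaces $\Delta\times_{F_s\times D_s}\widetilde D_s$.

For $M\times A$ we use $\widetilde Z$. For $M\times C$ we use a cocompact model $X_C$ which consists of disjoint translates of the $\widetilde D_s$ and further cells of dimension at most one. On both spaces $M$ acts trivially. We map each $\widetilde D_s\subseteq X_C$ identically onto its copies in $\widetilde Z$ and in $X_\Delta$. Since the targets have contractible fixed sets, this extends to cellular $(M\times C)$-maps on $X_C$. The resulting model $X$ for $\egamma$ is cocompact of dimension $n+1$.

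The $(n+1)$-cells of $X$ lie in the translates of $\widetilde Z$ and of the cylinders $\widetilde D_s\times[0,1]$. From now on we regard $D_s\times[0,1]$ as a collar which is part of $N$, so that $\widetilde D_s$ means the copy in $X_\Delta$. The union of the closed $(n+1)$-cells is then the quotient of $\Gamma\times_{M\times\pi}\widetilde N$ by the following identifications on the boundary:
\begin{equation}\label{gluing}
\begin{aligned}
\Gamma\times_{M\times D_s}\widetilde D_s&\longrightarrow\Gamma\times_{F_s\times D_s}\widetilde D_s&&(1\leq s\leq q),\\
\Gamma\times_{M\times T_s}\widetilde T_s&\longrightarrow\Gamma\times_{M\times T'_s}\widetilde T_s&&(1\leq s\leq e).
\end{aligned}
\end{equation}
The orientation of $N$ gives a $\Gamma$-invariant orientation of the $(n+1)$-cells. Their stabilizers are conjugates of $M$.

\begin{proof}[Proof of Theorem \ref{block}] i) The group $G$ acts freely and cocompactly on the contractible complex $X$. So it suffices to show that
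$$\Ho^{n+1}(G,\Z G)=\Ho_c^{n+1}(X,\Z)$$
vanishes (\cite{brown} VIII 6.7 and 7.5). This $\Gamma$-module is the free abelian group on the $(n+1)$-cells modulo the coboundaries of the $n$-cells. As $\widetilde N$ is a connected oriented manifold, all its $(n+1)$-cells represent the same class $u$, and $u$ generates the module.

Put $\nu_s(x)=1+x+\dots+x^{p_s-1}$ and fix $s\leq q$. By (\ref{gluing}), an $n$-cell of $\widetilde D_s$ is a face of one $(n+1)$-cell of $f\widetilde N$ for each $fM\in F_s/M$. Similarly, an $n$-cell of $\widetilde T_s$ is a face of one $(n+1)$-cell of $a_s^j\widetilde N$ for each $0\leq j<p_s$. In each case the incidence numbers agree, because $F_s$ acts trivially on $\widetilde D_s$ and $a_s$ preserves the orientation of $\widetilde T_s$. Therefore
\begin{equation}\label{relations}
\sum_{fM\in F_s/M}fu=0\qquad\text{and}\qquad\nu_s(a_s)u=0.
\end{equation}
If $f\in F_s$ and $fo=\omega\neq o$, then $fa_sf^{-1}=x_\omega$, so $\nu_s(x_\omega)fu=0$. As the $x_\omega$ commute, the element
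$$\theta_s:=\prod_{\omega\neq o}\nu_s(x_\omega)$$
of the commutative ring $\Lambda=\Z[x_\omega^{\pm1}\mid\omega\neq o]$ annihilates $fu$ for every $f\in F_s\setminus M$. The first relation in (\ref{relations}) now gives $\theta_su=0$.

We claim that $\theta_1,\dots,\theta_q$ generate the unit ideal of $\Lambda$. A maximal ideal containing them would contain a factor $\nu_s(x_{\omega(s)})$ of each. There are $q$ values of $s$ but only $q-1$ values of $\omega$, so it would contain $\nu_s(x_\omega)$ and $\nu_t(x_\omega)$ for some $s\neq t$ and some $\omega$. The Euclidean algorith for $p_s$ and $p_t$, together with the identity
$$1+\dots+x^{a-1}=(1+\dots+x^{b-1})+x^b(1+\dots+x^{a-b-1})\qquad(a>b),$$
shows that these two elements generate the unit ideal. This contradiction proves the claim. Hence $u=0$.

\smallskip

ii) Let $Q=\prod_{s\leq e}\langle c_s\rangle$, with $c_s$ of order $p_s$. There is a homomorphism $A\to Q$ which kills $\pi$ and maps $a_s$ to $c_s$. Let $V$ be the $kG$-module induced from the $kA$-module $kQ$, and put $v=\prod_s(1-c_s)\in kQ\subseteq V$. Then $v\neq0$, the group $\pi$ fixes $v$, and $\nu_s(a_s^{-1})v=0$ for all $s\leq e$.

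Let $\xi$ be the sum of one lift to $\widetilde N$ of each oriented $(n+1)$-cell of $N$. We compute the boundary of $\xi\otimes v$ in $C_\bullet(Y,V)=(C_\bullet(X)\otimes V)_G$. Since $\pi$ fixes $v$, the interior faces cancel. The $p_s$ faces on $T_s$ lying over one $n$-cell of the quotient torus contribute, for a lift $\tau$ of that cell,
$$\sum_{j=0}^{p_s-1}a_s^j\tau\otimes v=\tau\otimes\nu_s(a_s^{-1})v=0.$$
So the boundary is
$$z=\sum_{s\leq q}[D_s]\otimes v.$$

Each $F_s$ maps onto $\Gamma/G$, so the quotient of $\Gamma\times_{F_s\times D_s}\widetilde D_s$ by $G$ is the torus $D_s$. These tori are disjoint subcomplexes of $Y^F$. Thus $z$ is a non-zero cycle on $Y^F$. The complex $Y^F$ has no $(n+1)$-cells because $M\neq F$, so the class of $z$ in $\Ho_n(Y^F,V)$ is non-zero. But $M$ fixes $\widetilde N$ pointwise, so $z$ bounds in $Y^M$.
\end{proof}

\section{Sharpness of the bound}\label{sharp}

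\noindent We first show how a class that dies on every larger fixed set detects the homology of the subgroup lattice.

\begin{proposition}\label{criterion} Let $\Gamma$ be an extension of a torsion free group $G$ by a finite group $F$, with $\cd_kG\leq n$ and $d_k(F)=\delta_k(F)$. Let $X$ be a model for $\egamma$ and $Y=X/G$. Assume that for some $kG$-module $V$ there is a class $0\neq z\in\Ho_n(Y^F,V)$ whose image in $\Ho_n(Y^M,V)$ is zero for every maximal subgroup $M$ of $F$. Then
$$\ucd_k\Gamma\geq n+d_k(F).$$
\end{proposition}
\begin{proof} The stabilizers of $X$ embed in $F$. So for $L\leq F$ the preimage of $Y^L$ in $X$ is the disjoint union of the contractible spaces $X^{\hat L}$, where $\hat L$ runs over the finite subgroups of $\Gamma$ with image $L$. The components of $Y^L$ are therefore the spaces $X^{\hat L}/C_G(\hat L)$, which are classifying spaces of subgroups of $G$. It follows that the functor
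$$\Phi_j(L):=\Ho_j(Y^L,V)$$
on the subgroups of $F$ is zero for $j>n$.

Put $d=d_k(F)$ and choose $H\leq F$ with $\Ho_d(C(H,F)_\bullet)\neq0$. We apply Lemma \ref{bar} to the group $F$. Since $d=\delta_k(F)$, part i) shows that $\Ho_i(T_H(\Phi))=0$ for all $i>d$ and every functor $\Phi$. Part iii) gives a spectral sequence
$$E^2_{ij}=\Ho_i(T_H(\Phi_j))\Longrightarrow\Ho_{i+j}(Y^H,Y^{>H},V).$$
It vanishes for $i>d$ and for $j>n$, so $\Ho_{n+d}(Y^H,Y^{>H},V)\cong\Ho_d(T_H(\Phi_n))$.

By hypothesis $z$ spans a subfunctor $\Psi$ of $\Phi_n$ with value $k$ at $F$ and zero elsewhere. We have $T_H(\Psi)=C(H,F)_\bullet$ and $\Ho_{d+1}(T_H(\Phi_n/\Psi))=0$. Hence $\Ho_d(C(H,F)_\bullet)$ embeds in $\Ho_d(T_H(\Phi_n))$, and $\Ho_{n+d}(Y^H,Y^{>H},V)\neq0$.

Passing to a component of $Y^H$, we find a finite subgroup $\hat H\leq\Gamma$ such that
$$C_\bullet(X^{\hat H},X^{>\hat H},k)\otimes_{kC_G(\hat H)}V$$
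has homology in degree $n+d$. This complex is obtained from the Bredon chain complex of $X$ by an additive functor: evaluate at $\Gamma/\hat H$, divide by the images of the values at all larger subgroups, and tensor with $V$. The Bredon chain complex is homotopy equivalent to one of length $\ucd_k\Gamma$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem B] For $1\neq F\leq K$ let $n(F)$ be the sum of the indices of all the maximal subgroups of $F$. Put $n(1)=1$ and
$$n_0(K):=\max_{F\leq K}n(F).$$
Fix $n\geq n_0(K)$.

Given $1\neq F\leq K$, write $n=\sum_Mn_M$ with $n_M\geq|F:M|$, where $M$ runs over the maximal subgroups of $F$. Let $F\ltimes G_M$, $X_M$ and $Y_M$ be given by Theorem \ref{block} for $M$ and $n_M$. Put
$$G(F):=\prod_MG_M,\qquad\Gamma(F):=F\ltimes G(F),$$
with the diagonal action. Then $\Gamma(F)$ has finite index in $\prod_M(F\ltimes G_M)$, so $\prod_MX_M$ is a cocompact model for its classifying space for proper actions. The quotient of this model by $G(F)$ is $Y=\prod_MY_M$, and $Y^L=\prod_MY_M^L$ for every $L\leq F$. The group $G(F)$ has cohomological dimension at most $n$ and contains $\Z^n$.

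For a field $k$, take modules $V_M$ and non-zero classes $z_M\in\Ho_{n_M}(Y_M^F,V_M)$ that die in $Y_M^M$. By the K\"unneth Theorem their cross product
$$z\in\Ho_n\Big(Y^F,\bigotimes_MV_M\Big)$$
is non-zero. It dies in $Y^M$ for each $M$, since the factor $z_M$ does. So Proposition \ref{criterion} gives
\begin{equation}\label{lower}
\ucd_k\Gamma(F)\geq n+d_k(F)\qquad\text{whenever }d_k(F)=\delta_k(F).
\end{equation}
With $\Gamma(1)=G(1)=\Z^n$, this also holds for $F=1$.

Now let $\Gamma$ be obtained from $K$ by amalgamating each $\Gamma(F)$ along $F$. It is of type $\UF$ and it retracts onto $K$. The kernel $G$ of the retraction is a free product of copies of the groups $G(F)$ and a free group. Thus $\cd G\leq n$ and $\Z^n\leq G$, so that $\cd_RG=n$ for every $R$.

Given $R$, choose $k=R/\mathfrak m$ as in Lemma \ref{fields}, and $F\leq K$ with $d_k(F)=\delta_k(K)$. Then (\ref{lower}) applies, and
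$$\ucd_R\Gamma\geq\ucd_k\Gamma(F)\geq n+\delta_R(K).$$
The opposite inequality is Theorem A.
\end{proof}

\begin{corollary}\label{allvalues} Let $K$ be finite and $n\geq n_0(K)$. The values of $\ucd_R\Gamma$ on the extensions $\Gamma$ by $K$ of groups $G$ with $\cd G=\cd_RG=n$ are precisely
$$n,\ n+1,\ \dots,\ n+\delta_R(K).$$
\end{corollary}
\begin{proof} By Theorem A no other value is possible. We may assume $K\neq1$. Take $F$ as at the end of the last proof, and number the factors of $G(F)$ as $G_1,\dots,G_t$, with dimensions $n_1,\dots,n_t$. Put
$$\Gamma_i=F\ltimes(G_1\times\dots\times G_i),\qquad g_i=\ucd_R\Gamma_i-(n_1+\dots+n_i).$$
Then $g_0=0$ and $g_t=\delta_R(K)$. Tensoring projective resolutions shows that $\ucd_R$ is subadditive on direct products. As $\Gamma_{i+1}\leq\Gamma_i\times(F\ltimes G_{i+1})$ and the last factor has a model of dimension $n_{i+1}+1$, we get $g_{i+1}\leq g_i+1$. So the $g_i$ take every value between $0$ and $\delta_R(K)$.

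A direct factor $\Z$ raises both the ordinary and the Bredon dimension by exactly one. We may therefore multiply $\Gamma_i$ by a free abelian group to get virtual dimension $n$ and Bredon dimension $n+g_i$. Amalgamating the result with $K$ along $F$ changes neither dimension, by the Mayer--Vietoris sequence.
\end{proof}

\begin{examples}{\rm
i) We have $\delta_R(S_3)=\mu(S_3)=2$, so there are groups $\Gamma=S_3\ltimes G$ of type $\UF$ with $\ucd\,\Gamma=\vcd\Gamma+2$. Every non-trivial abelian section of $S_3$ has prime order. The right hand side of (\ref{old}) is therefore at most $\vcd\Gamma+1$.

\noindent ii) The elements $(1,2,3)$, $(1,2,4)$, $(1,2,5)$ of $A_5$ are independent. The only chains of length four in $A_5$ have the form $1<C_2<C_2\times C_2<A_4<A_5$, and the edge $C_2<C_2\times C_2$ is a free face of the corresponding triangle of $(1,A_5)$. Hence $\delta_R(A_5)=3$. So the largest gap for extensions by $A_5$ is three. The bound by lengths gives four, and the extension by $A_5$ constructed in \cite{LN} has gap one.

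\noindent iii) Let $K$ be a $p$-group whose elementary abelian sections have largest rank $r$, and let $k$ have characteristic $p$. By Corollary \ref{nilpotent} and Theorem B there are groups $\Gamma=K\ltimes G$ of type $\UF$ with $\ucd_k\Gamma=\cd_kG+r$. Thus Poincar\'e duality cannot be replaced by the existence of a cocompact $\egamma$ in the equality $\ucd_k\Gamma=\cd_kG$ of \cite{MP} Theorem C.}
\end{examples}

\end{document}
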